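\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathsf G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{[\operatorname{Ind}(D)]_{\mathrm{loc}}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}

\title[A Chern--Weil proof of the localized index theorem]
{A Chern--Weil proof of the localized longitudinal index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short direct proof of the Pflaum--Posthuma--Tang formula for the
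localized indices of an elliptic operator on a Lie groupoid. To a family of
idempotents acting on the fibers of the Lie algebroid we attach a closed form,
given by a finite JLO sum. For the index idempotent, this form computes the
localized indices. Once the coefficients of the operator are frozen, it becomes
the integrand of the index formula, and the $\hat A$-form appears as the
Jacobian of an affine substitution. The proof uses no other index theorem, and
unimodularity plays no role in it.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A parametrix of an elliptic operator can be supported arbitrarily close to the
diagonal. Connes and Moscovici \cite{CM} used this to pair the index with every
even cohomology class of the manifold, and they computed the resulting numbers by
a reduction to Dirac operators and Getzler's calculus. Pflaum, Posthuma and Tang
\cite{PPT} extended the formula to all Lie groupoids. The purpose of this paper
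is to prove their theorem by an elementary homotopy argument.

Throughout, $\G\rightrightarrows M$ is a Hausdorff Lie groupoid with compact unit
space. Its Lie algebroid $A$ has rank $r$, and $L$ is its line bundle of
transverse densities. We write $\pi:A^*\to M$ for the projection and $\pi^!A$ for
the pull-back Lie algebroid, whose anchor is $\rho_{\pi^!A}$.

\begin{mainthm}[{\cite[Theorem B]{PPT}}]
An elliptic $\G$-invariant differential operator $D$ between vector bundles
$E_0,E_1$ over $M$ has a canonical localized index class $\Ind$, and for every
$\alpha\in H^{2k}_{\mathrm{Lie}}(A;L)$,
\[
\llangle\alpha,\Ind\rrangle=\frac1{(2\pi i)^k}\int_{A^*}
\pi^*\alpha\wedge\hat A(\pi^!A)\wedge\rho_{\pi^!A}^*\ch(\sigma(D)).
\]
\end{mainthm}

The idea of the proof is as follows. In a chart around the unit $1_x$, the
operator $D$ acts on the vector space $A_x$. We thus have a family of operators
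parametrized by $M$, and right translation gives a flat connection that preserves
it. To any family of idempotents with any connection we attach a closed form
$\omega$, built from the superconnection $\nabla-i\eta\cdot v$. Here $v$ is the
coordinate on $A_x$ and $\eta$ is an auxiliary odd variable. For the flat
connection, $\omega$ is the dual of the localized index pairing. We then freeze
the coefficients of $D$ at the origin and move the connection to a linear one.
This does not change the class of $\omega$, and at the end of the path a Fourier
transform evaluates $\omega$ exactly.

The proofs in \cite{PPT,PPT2} pass through an asymptotic symbol calculus, a
Fedosov quantization, a comparison of traces, and the algebraic index theorem
\cite{NT,FFS,PPT0}. For Dirac operators and proper actions of Lie groups there
are also heat kernel proofs \cite{PP,WW}. The argument below needs none of these
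tools, and it does not use Bott periodicity. Its inputs are the existence of
parametrices, the Chern--Weil theory of vector bundles, and the standard facts
recalled in Section~\ref{sec:pairing} that give the statement its meaning.

Several ideas are borrowed. The closest in method is the work of Perrot \cite{Pe},
who proves the Atiyah--Singer formula by evaluating two cohomologous cocycles of
JLO type. We follow that scheme, but with a different superconnection and trace:
he works with formal symbols and the Wodzicki residue on a closed manifold. Our
formula for $\omega$ is the pairing of the JLO cocycle \cite{JLO} with an
idempotent, as in Getzler--Szenes \cite{GS}. The odd variables come from the Thom
form of Mathai and Quillen \cite{MQ}. The family of charts with its flat
connection is the basic device of formal geometry, and it also underlies
\cite{Fe,NT}. The $\hat A$-form arises from a Jacobian already in the work of
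Berline and Vergne \cite{BV}, and our simplices are built from Karcher's center of
mass \cite{Ka}.

Section~\ref{sec:pairing} defines the two sides of the formula.
Section~\ref{sec:form} constructs $\omega$, and Section~\ref{sec:eval} evaluates
it in the two cases. Section~\ref{sec:proof} joins them by a path, and
Section~\ref{sec:examples} records two special cases.

\section{The localized index pairing}\label{sec:pairing}

In this section we recall the definitions and fix the signs. The product $gh$ is
defined when $t(g)=s(h)$. We put $\G_x=t^{-1}(x)$ and $A_x=T_{1_x}\G_x$, and
``invariant'' always refers to right translation between the manifolds $\G_x$.

\subsection{Forms and densities}
The Lie algebroid complex $(\Omega^\bullet(A),d_A)$ is the de Rham complex of
invariant families of forms on the $\G_x$. The groupoid acts canonically on
$L=|\Lambda|T^*M\otimes|\Lambda|A$, and $\Omega^\bullet(A;L)$ consists of the
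invariant families of forms on $\G_x$ with values in the line $L_x$. (We use
densities in place of top forms, so that no orientations are needed.) Let $o$ be
the orientation bundle of $A$. We use two standard properties of $L$, for which
see \cite{ELW,CrM}.
\begin{itemize}
\item[(S)] Elements of $\Omega^r(A;o\otimes L)$ are densities on $M$, and the
$d_A$-exact ones have integral zero.
\item[(U)] An invariant family of $L_x$-valued densities on $\G_x^{n+1}$ is the
same as a density on $(\bigsqcup_x\G_x^{n+1})/\G$, because the tangent space to an
orbit is $A_x$. Its integral, written $\int_{/\G}$, can therefore be computed by
setting any one variable equal to $1_x$ and integrating over the others and
over $x$.
\end{itemize}

\subsection{The van Est map}
Choose a tubular neighborhood of $M$ in $\G$, that is, a smooth family of charts
$\log$ from $\G_x$ to $A_x$ with $\log 1_x=0$ and with differential the identity
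at $1_x$. Choose a metric on $A$ for which the charts cover the balls $|v|\le2$.
For nearby points $y,g\in\G_x$ put
$\log_yg=\log(gy^{-1})\in A_{s(y)}=T_y\G_x$.

A \emph{local $n$-cochain} is a germ along the diagonal of an invariant family of
smooth antisymmetric functions $\varphi:\G_x^{n+1}\to L_x$. The coboundary is
$\sum_j(-1)^j\varphi(g_0,\dots,\hat g_j,\dots,g_{n+1})$. By antisymmetry there is
a form $\Phi(\varphi)\in\Omega^n(A;L)$ such that, in coordinates,
\[
\varphi(g_0,\dots,g_n)=\tfrac1{n!}\,\Phi(\varphi)(g_{n-1}-g_n,\dots,g_0-g_n)
+O\big(\max_j|g_j-g_n|^{n+1}\big).
\]
This is the van Est map, with the ordering of \cite{PPT}. The definition of the
pairing rests on the fact that $\Phi$ is an isomorphism in cohomology. We recall
the usual reason (cf.\ \cite{Cr,LM}). The invariant germs of $L$-valued forms in
a variable $y$, depending antisymmetrically on $g_0,\dots,g_p$, form a double
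complex. Substituting $y$ for $g_0$ contracts its augmented rows. The Poincar\'e
lemma in the chart $\log_{g_0}$, followed by antisymmetrization, contracts its
augmented columns. The resulting isomorphism is $\pm\Phi$.

We need an explicit inverse. Let $\Delta^n$ be the standard simplex, with
barycentric coordinates $u_0,\dots,u_n$ and orientation $du_1\cdots du_n$. For
$y$ and $g=(g_0,\dots,g_n)$ close together in $\G_x$, put
\begin{equation}\label{eq:w}
w(y,u)=\sum_j u_j\log_yg_j .
\end{equation}
On the diagonal $\partial w/\partial y=-1$, so $w(\cdot,u)$ has a unique nearby
zero $m_g(u)$. The simplices $m_g:\Delta^n\to\G_x$ are invariant and compatible
with faces and permutations. In coordinates they agree with the affine simplices
up to terms of second order. Hence, for closed $\alpha\in\Omega^{2k}(A;L)$,
\begin{equation}\label{eq:phi}
\varphi_\alpha(g)=(-1)^k\int_{\Delta^{2k}}m_g^*\alpha
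\end{equation}
is a local cocycle, by Stokes' theorem, and $\Phi(\varphi_\alpha)=\alpha$. The
sign is that of reversing the $2k+1$ vertices.

\subsection{The localized index class}
Write $E_0,E_1$ as the ranges of projections $f_0,f_1$ in a trivial bundle, and
pull these back to $\G$ by $s$. Then $D=f_1Df_0$ is an invariant family of matrix
differential operators on the $\G_x$. For every neighborhood $U$ of $M$ there is
an invariant parametrix $Q=f_0Qf_1$ whose kernel is supported where
$gh^{-1}\in U$ \cite{NWX}. Thus $S_0=f_0-QD$ and $S_1=f_1-DQ$ have smooth kernels.
The operator
\[
W=\begin{pmatrix}S_0&-(1+S_0)Q\\ D&S_1\end{pmatrix}
\quad\text{has inverse}\quad
\begin{pmatrix}S_0&(1+S_0)Q\\ -D&S_1\end{pmatrix}
\]
on $E_0\oplus E_1$. Conjugating the projection onto $E_0$ by $W$ gives the first
of the idempotents
\begin{equation}\label{eq:P}
P=\begin{pmatrix}S_0^2&S_0(1+S_0)Q\\ S_1D&f_1-S_1^2\end{pmatrix},\qquad
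\Pi=\begin{pmatrix}0&0\\0&f_1\end{pmatrix}.
\end{equation}
Their difference $K=P-\Pi$ has a smooth kernel of small support. The parametrices
supported in $U$ form a convex set, so $[P]-[\Pi]$ is independent of $Q$ up to
homotopies of small support. As $U$ shrinks, this defines the canonical class
$\Ind$ in localized $K$-theory. (As in the construction of \cite{CM,PPT}, $P$ need
not be selfadjoint.)

Let $\varphi$ be a local $2k$-cocycle with $\Phi(\varphi)$ representing $\alpha$.
For $U$ small, the pairing of \cite{PPT} is
\begin{equation}\label{eq:pairing}
\llangle\alpha,\Ind\rrangle=c_k\int_{/\G}\varphi\,\kappa,
\qquad c_k=(-1)^k\frac{(2k)!}{k!},
\end{equation}
where $\kappa$ is the density
\[
\kappa(g)=\tr\big(K(g_0,g_1)\cdots K(g_{2k-1},g_{2k})K(g_{2k},g_0)\big).
\]
For $k>0$, antisymmetry of $\varphi$ kills every term in which a factor $K$ is
replaced by a multiplication operator. So we may write $P$ for $K$ in $\kappa$,
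and $P-\frac12$ in one factor, which is the usual Connes--Chern formula. For a
coboundary, $P^2=P$ then leaves the integral of an antisymmetric function of $2k$
variables against a cyclically symmetric density, and this is zero. We may
therefore take $\varphi=\varphi_\alpha$.

\subsection{The topological side}
A local frame of $A$ gives a coframe $\theta^a$ and fiber coordinates $\xi_a$ on
$A^*$. The forms of $\pi^!A$ are generated over $C^\infty(A^*)$ by the $\theta^a$
and the $d\xi_a$. We orient $\pi^!A$ by $d\xi_1\theta^1\cdots d\xi_r\theta^r$.
Fiber integration $\pi_*$ takes values in $\Omega^\bullet(A;o)$, is left linear
over $\Omega^\bullet(A)$, and satisfies
\[
\pi_*(f\,d\xi_1\theta^1\cdots d\xi_r\theta^r)
=\Big(\int f\,d\xi\Big)\,\theta^1\cdots\theta^r .
\]
The integral in the Main Theorem is $\int_M\circ\,\pi_*$. We regard ordinary forms
as Lie algebroid forms through the anchors, which we no longer write. Our
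conventions are $\sigma(\partial_a)=i\xi_a$ and
$\ch=\tr\exp(-\text{curvature}/2\pi i)$.

The complex bundle associated with the symplectic bundle
$\pi^!A\cong\pi^*(A\oplus A^*)$ is $\pi^*A\otimes\C$. So if $R$ is the curvature
of a metric connection on $A$, then $\hat A(\pi^!A)$ is represented by
\begin{equation}\label{eq:Ahat}
\det\frac{R/4\pi i}{\sinh(R/4\pi i)}=\det\frac{R/2\pi i}{e^{R/2\pi i}-1}.
\end{equation}
The two expressions agree because $\tr R=0$.

\section{The index form of a family of idempotents}\label{sec:form}

In this section we construct $\omega$ and show that it is closed. The groupoid is
not involved. An operator on a Euclidean space has \emph{propagation} at most
$\epsilon$ if its kernel vanishes for $|v-v'|>\epsilon$. We call it
\emph{smoothing} if its kernel is smooth and its propagation is finite.

\subsection{The superconnection}
\begin{definition}
A \emph{family} $(P,\Pi,\nabla)$ consists of:
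\begin{itemize}
\item idempotents $P_x,\Pi_x$ on $C^\infty(A_x,\C^N)$, smooth in $x$, such that
$\Pi_x$ is a multiplication operator and $P_x-\Pi_x$ is smoothing, with
propagation bounded uniformly in $x$;
\item an $A$-connection $\nabla$ on the bundle $x\mapsto C^\infty(A_x)$ that has
the form $d_A+\Gamma$ in each local orthonormal frame of $A$, where $\Gamma$ is a
one-form with values in vector fields on $\R^r$.
\end{itemize}
The connection need not be flat and need not preserve $P$ or $\Pi$.
\end{definition}

Work in such a frame, with coordinates $v^a$ on $A_x$. Adjoin odd variables
$\eta_1,\dots,\eta_r$ and real variables $b_1,\dots,b_r$, and extend $\nabla$ by
the rules $\nabla\eta_a=b_a$ and $\nabla b_a=0$. All products and commutators are
graded. Put
\begin{equation}\label{eq:B}
\B=\nabla-i\eta\cdot v,\qquad
F=\B^2=-ib\cdot v+\nabla^2+i\eta\cdot[\nabla,v].
\end{equation}
The last two terms of $F$ are differential operators in $v$ with nilpotent
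coefficients. Hence $e^{-uF}$ is given by a finite Duhamel series. It equals
$e^{iub\cdot v}$ times a differential operator that is polynomial in $u$ and $b$,
and it commutes with $\B$.

\subsection{A trace}
Call a product
\[
T=a_0\,e^{iu_0b\cdot v}\cdots a_n\,e^{iu_nb\cdot v},\qquad u\in\Delta^n,
\]
\emph{admissible} if each $a_j$ is a differential or a smoothing operator with
coefficients in $\Omega^\bullet(A)[\eta,b]$, and at least one is smoothing. Let
$\ell$ be the sum of their propagations. Choose $\psi\in C_c^\infty(\R^r)$ equal
to $1$ near the ball $|v|\le\ell$, and set
\[
\tau(T)=\frac1{(2\pi i)^r}\int d\eta\int_{\R^r}db\ \Tr(\psi T).
\]
The Berezin integral $\int d\eta$ sends $\gamma\,\eta_r\cdots\eta_1$ to
$(-1)^r\gamma$ for a form $\gamma$, and it kills lower monomials in $\eta$. Thus
$\int d\eta\,e^{\eta\cdot\gamma}=\gamma^1\cdots\gamma^r$ for one-forms $\gamma^a$.

\begin{lemma}\label{lem:trace}
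The integral converges to a smooth form, and:
\begin{itemize}
\item[(i)] $\tau(T)$ is independent of $\psi$ and depends only on the $a_j$ near
the ball $|v|\le\ell$;
\item[(ii)] $\tau(T)$ is invariant under graded cyclic permutations of the
factors, and $d_A\tau(T)=\tau([\B,T])$;
\item[(iii)] $\B$ and $\tau$ are independent of the frame, if $\tau$ is taken to
have values in $\Omega^\bullet(A;o)$.
\end{itemize}
\end{lemma}

\begin{proof}
Move each differential operator across the exponentials, at the cost of a
polynomial in $u$ and $b$, and absorb it into a smoothing factor. Then
$\Tr(\psi T)$ is a sum of polynomials times integrals
\[
\int h(v_0,\dots,v_p)\,e^{ib\cdot w}\,dv_0\cdots dv_p .
\]
Here $w$ is a convex combination of the $v_j$, and $h\in C_c^\infty$ is supported
where all $|v_j-v_{j'}|\le\ell$. Take $w$ and the $v_j-v_0$ as coordinates; the
Jacobian is $1$. The integral is then the Fourier transform of a test function of
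$w$ that depends smoothly on $x$ and $u$, so it is a Schwartz function of $b$. Its
integral against a polynomial depends only on $h$ near $w=0$. Where $w=0$, the
support condition forces all $|v_j|\le\ell$. This proves (i).

By (i) we may cut off the $a_j$ to have compact support and omit $\psi$.
Cyclicity of $\tau$ then follows from that of $\Tr$. In
$\B=d_A+b\cdot\partial_\eta+(\Gamma-i\eta\cdot v)$, the last term contributes
nothing to $\tau([\B,T])$ by cyclicity, and $\int d\eta$ kills the middle term.
This proves (ii).

A change of frame $v\mapsto Cv$, with $C:M\to O(r)$ defined locally, acts by
$\eta\mapsto\eta C^{-1}$ and $b\mapsto bC^{-1}-\eta\,d_AC^{-1}$, and it preserves
$\B$. Neither the rotation nor the nilpotent translation of $b$ affects
$\int db$, and $\int d\eta$ is multiplied by $\det C$. This proves (iii).
\end{proof}

\subsection{The index form}
Put $q=P-\frac12$ and $q'=[\B,q]$. For operators $a_j$ formed from $q$, $q'$ and
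$F$, write
\[
\langle a_0,\dots,a_n\rangle_n=\int_{\Delta^n}
\tau\Big(a_0e^{-u_0F}\cdots a_ne^{-u_nF}\,\Big|^P_\Pi\Big)\,du .
\]
The bar means that we subtract the same product formed with $\Pi$ in place of
$P$. The identity $XY-X'Y'=(X-X')Y+X'(Y-Y')$ shows that the difference is a sum of
admissible products, and also that the brackets are graded cyclic. Define
\begin{equation}\label{eq:omega}
\omega(P,\Pi,\nabla)=\sum_{k\ge0}c_k\,\langle q,q',\dots,q'\rangle_{2k}
\ \in\Omega^\bullet(A;o).
\end{equation}
Only the terms with $k\le r$ are nonzero, since $q'$ has positive degree in the
$2r$ odd variables $\theta^a,\eta_a$.

\begin{proposition}\label{prop:closed}
The form $\omega$ is closed. Its cohomology class is constant along smooth paths
of families.
\end{proposition}

\begin{proof}
We have $q^2=\frac14$, hence $qq'+q'q=0$. Also $[\B,q']=[F,q]$. For even $n$,
Lemma~\ref{lem:trace} gives
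\[
d_A\langle q,q',\dots,q'\rangle_n=\langle q',\dots,q'\rangle_n
+\sum_{j=1}^n(-1)^{j-1}\langle q,q',\dots,[F,q],\dots,q'\rangle_n,
\]
with $[F,q]$ in place $j$. Use
\[
\int_0^se^{-uF}[F,q]\,e^{-(s-u)F}du=q\,e^{-sF}-e^{-sF}q .
\]
It turns the $j$th bracket into a difference of two shorter ones. In the first,
$q$ multiplies the preceding entry on the right. In the second, it multiplies the
cyclically following entry on the left. The terms containing $q'q$ and $qq'$
cancel in pairs, and for $n>0$ the two that remain add up to
\[
2\langle q^2,q',\dots,q'\rangle_{n-1}=\tfrac12\langle1,q',\dots,q'\rangle_{n-1}
=\tfrac1{2(n-1)}\langle q',\dots,q'\rangle_{n-2}.
\]
For the last equality, merge the two exponentials adjacent to $1$. This inserts
one barycentric coordinate of $\Delta^{n-2}$ as a weight, and cyclic symmetry
replaces that weight by $1/(n-1)$. Since $c_k=-2(2k-1)c_{k-1}$, the sum for
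$d_A\omega$ telescopes to zero.

Given a path with parameter $\lambda\in[0,1]$, repeat the construction with
$d\lambda$ adjoined to the forms and with $d\lambda\,\partial_\lambda$ added to
$d_A$ and to the connection. The result is again closed. Integrating it over
$\lambda$ gives a primitive for the difference of the forms at the two ends.
\end{proof}

\section{Two evaluations of the index form}\label{sec:eval}

We now compute $\omega$ for two kinds of families, which will produce the two
sides of the Main Theorem.

\subsection{Invariant families}
For a function $f$ on $\G$ and $g\in\G_x$, put
\[
(\nabla^\G f)(g)=d_y\,f(gy^{-1})\big|_{y=1_x}\in A_x^* .
\]
In the charts $\log$, this is a connection of the form $d_A+\Gamma$. Identify $f$
with the invariant function $(y,g)\mapsto f(gy^{-1})$. Then $\nabla^\G$ is the de
Rham differential in $y$, whereas invariant operators act in $g$. So $\nabla^\G$
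is flat and commutes with all invariant operators.

\begin{proposition}\label{prop:flat}
Suppose that a family has sufficiently small propagation and that, on the balls
$|v|<\frac12$, it agrees in the charts $\log$ with the idempotents \eqref{eq:P}
and the connection $\nabla^\G$. Then for closed $\alpha\in\Omega^{2k}(A;L)$,
\[
\int_M\alpha\wedge\omega=c_k\int_{/\G}\varphi_\alpha\,\kappa .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trace}(i) we may compute on $\G_x$ with $\nabla^\G$. Then
$F=-ib\cdot v+i\eta\cdot\nabla^\G v$ is a multiplication operator. Moreover
$q'=-i\eta\cdot[v,K]$, and the corresponding operator for $\Pi$ is zero.

Let $n=2k$. Write the trace in $\langle q,q',\dots,q'\rangle_n$ as an integral over
points $g_0,\dots,g_n$ with coordinates $v_0,\dots,v_n$, where $e^{-u_jF}$ is
evaluated at $g_j$. The $n$ factors $q'$ contribute
$K(g_0,g_1)\cdots K(g_{n-1},g_n)$ times
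\[
Z=\prod_{j=1}^n i\eta\cdot(v_j-v_{j-1})=\prod_{j=1}^n i\eta\cdot(v_j-v_0).
\]
For $n>0$ we have $Z=0$ when $v_n=v_0$, so the factor $q$ may be replaced by
$K(g_n,g_0)$. For $n=0$, subtracting the term for $\Pi$ has the same effect. The
kernels thus combine to $\kappa$.

The exponentials multiply to $\exp(ib\cdot w-i\eta\cdot d_yw)$, where $w$ is the
function \eqref{eq:w}, evaluated at $y=1_x$. The full differential of $w$ in
$(y,u)$ is $dw=d_yw+\sum_{j\ge1}du_j\,(v_j-v_0)$, and
\[
\prod_{j=1}^n\big(du_j\ i\eta\cdot(v_j-v_0)\big)=(-1)^k\,du_1\cdots du_n\,Z .
\]
Therefore, by Fourier inversion in $b$,
\begin{align*}
\langle q,q',\dots,q'\rangle_n
&=\frac{(-1)^k}{(2\pi i)^r}\int d\eta\int db\int_{\G_x^{n+1}}\kappa
\int_{\Delta^n}e^{ib\cdot w-i\eta\cdot dw}\\
&=(-1)^k\int_{\G_x^{n+1}}\kappa\int_{\Delta^n}(-1)^r\delta(w)\,dw^1\cdots dw^r .
\end{align*}
This form has degree $r-n$, so it is the only term of \eqref{eq:omega} that pairs
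with $\alpha$.

Multiply by $\alpha(y)$ and integrate over $M$. The result is the integral of an
invariant distributional density in $(y,g_0,\dots,g_n)$, supported near the
diagonal and computed on the slice $y=1_x$. By (U) we may use the slice
$g_0=1_x$ instead and integrate over $(y,u)$ first. Near the graph of $m_g$, the
functions $(w,u)$ are coordinates whose Jacobian has sign $(-1)^r$. Since $n$ is
even,
\[
\int_{\G_x\times\Delta^n}\alpha(y)\wedge(-1)^r\delta(w)\,dw^1\cdots dw^r
=\int_{\Delta^n}m_g^*\alpha .
\]
The proposition now follows from \eqref{eq:phi}.
\end{proof}

\subsection{Families with constant coefficients}
A translation invariant operator $a$ on $A_x$ is a Fourier multiplier:
$a\,e^{i\xi\cdot v}=a(\xi)e^{i\xi\cdot v}$. If $P_x$ and $\Pi_x$ are translation
invariant, they are therefore idempotent matrix functions on $A^*$, and $P-\Pi$ is
a Schwartz function on each fiber.

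\begin{proposition}\label{prop:model}
Suppose that $P_x$ and $\Pi_x$ are translation invariant, and that $\nabla$ is
induced by a metric connection on $A$ with curvature $R$. Then
\[
\omega=\frac1{(2\pi i)^r}\,\det\Big(\frac R{e^R-1}\Big)\wedge
\pi_*\tr\Big(Pe^{-(dP)^2}-\Pi e^{-(d\Pi)^2}\Big).
\]
\end{proposition}

\begin{proof}
Fix $x$ and use a frame in which the connection matrix vanishes at $x$. At this
point,
\[
F=-ib\cdot v-(Rv)\cdot\partial_v,\qquad q'=d_AP+\eta\cdot\partial_\xi P,
\]
because $[v,P]=i\partial_\xi P$. If we identify $\eta_a$ with $d\xi_a$, then
$q'=dP$ and $\int d\xi\int d\eta=\pi_*$.

Treat $\xi$ and $b$ as row vectors. We have
$-Fe^{i\xi\cdot v}=i(b+\xi R)\cdot v\,e^{i\xi\cdot v}$. Hence
$e^{-uF}e^{i\xi\cdot v}=e^{i\xi(u)\cdot v}$, where $\xi(u)$ solves
$\dot\xi=b+\xi R$ with $\xi(0)=\xi$. Explicitly,
\[
\xi(u)=\xi+\zeta\,\frac{e^{uR}-1}{e^R-1},\qquad
\zeta=\xi(1)-\xi=(b+\xi R)\,\frac{e^R-1}{R}.
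\]
All functions of the nilpotent matrix $R$ are read as Taylor expansions.

Let $T=a_0e^{-u_0F}\cdots a_ne^{-u_nF}$ be one of the products occurring in
$\omega$. The $a_j$ are multipliers with bounded derivatives, and at least one of
them is Schwartz. Put $s_j=u_j+\dots+u_n$ and
$\check\psi(\zeta)=(2\pi)^{-r}\int\psi(v)e^{i\zeta\cdot v}dv$. Computing the trace
on plane waves gives
\[
\Tr(\psi T)=\int\check\psi(\zeta)\,
\tr\big(a_0(\xi(s_0))\cdots a_n(\xi(s_n))\big)\,d\xi ,
\]
and the integrand is a Schwartz function of $(\xi,b)$. Integrate over $b$, and
substitute $\zeta$ for $b$. \emph{The Jacobian is $\det(R/(e^R-1))$.} (The
substitution is valid for small real matrices $R$, hence for Taylor expansions in
$R$.)

By Lemma~\ref{lem:trace}(i) the result does not change if we replace $\psi(v)$ by
$\psi(\epsilon v)$. As $\epsilon\to0$, the function $\check\psi$ tends to
$\delta(\zeta)$, and at $\zeta=0$ every $\xi(s_j)$ equals $\xi$. So
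\[
\tau(T)=(2\pi i)^{-r}\det\Big(\frac R{e^R-1}\Big)\wedge\pi_*\tr(a_0\cdots a_n).
\]
Insert this into \eqref{eq:omega}. The simplex $\Delta^{2k}$ has volume
$1/(2k)!$, which turns $c_k$ into $(-1)^k/k!$. The terms with $\frac12$ drop out:
they cancel for $k=0$, and $\tr(dP)^{2k}=\tr(d\Pi)^{2k}=0$ for $k>0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to join the two kinds of families by a path. Fix a small $\epsilon>0$.
Let $Q$ be any invariant parametrix supported so close to $M$ that its propagation
in the charts $\log$ is at most $\epsilon$. Let $\beta:A\to[0,1]$ be smooth, equal
to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$.

In the charts, write $D_x=\sum_\mu a_\mu(x,v)\partial_v^\mu$ and $f_j=f_j(x,v)$.
For $\lambda\in[0,1]$, define
\[
f_j^\lambda(x,v)=f_j(x,\lambda\beta v),\qquad
D_x^\lambda=f_1^\lambda\Big(\sum_\mu a_\mu(x,\lambda\beta v)\,\partial_v^\mu\Big)
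f_0^\lambda .
\]
These operators are defined on all of $A_x$. They are elliptic from the range of
$f_0^\lambda$ to that of $f_1^\lambda$, since their principal symbols are values of
the principal symbol of $D_x$. The operator $D^1$ agrees with $D$ on the unit
balls, and $D^0$ has constant coefficients and principal symbol $\sigma(D)$.

Choose parametrices $Q^\lambda_x$ of propagation at most $\epsilon$, smooth in
$(x,\lambda)$. The operator $D^0$ also has a translation invariant parametrix of
such propagation, and any two parametrices differ by a smooth kernel where both
are defined. After adding smoothing operators to $Q^\lambda$, we may therefore
assume that $Q^0$ is translation invariant and that $Q^1=Q$ on the balls
$|v|\le\frac34$. Define $P^\lambda$ and $\Pi^\lambda$ by \eqref{eq:P}; their
propagation is at most $3\epsilon$. Let $\nabla^0$ be induced by a metric
connection on $A$, and put
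\[
\nabla^\lambda=\nabla^0+\lambda\beta\,(\nabla^\G-\nabla^0).
\]

This is a smooth path of families, with index forms $\omega^\lambda$.
Proposition~\ref{prop:flat} applies at $\lambda=1$ and
Proposition~\ref{prop:model} at $\lambda=0$. By Proposition~\ref{prop:closed} and
(S),
\begin{align*}
\llangle\alpha,\Ind\rrangle
&=\int_M\alpha\wedge\omega^1=\int_M\alpha\wedge\omega^0\\
&=\frac1{(2\pi i)^k}\int_{A^*}\pi^*\alpha\wedge\hat A(\pi^!A)\wedge
\big(\ch P^0-\ch\Pi^0\big).
\end{align*}
In the last step only the component of degree $2r-2k$ contributes, and passing to
the normalized forms \eqref{eq:Ahat} and $\ch$ produces the factor
$(2\pi i)^{r-k}$.

Finally, we identify the Chern character. Deform $Q^0(\xi)$ linearly into a
function that equals $D^0(\xi)^{-1}$ for large $\xi$. This is a Schwartz
perturbation, so $\ch P^0$ changes by the differential of a rapidly decreasing
form, and the integral is unaffected. Afterwards $P^0=\Pi^0$ for large $\xi$. The
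first column of $W$ is an isomorphism from $\pi^*E_0$ onto the range of $P^0$. For
large $\xi$ it is the map $D^0(\xi):\pi^*E_0\to\pi^*E_1$, which is homotopic to
$\sigma(D)(\xi)$ through isomorphisms. Hence $[P^0]-[\Pi^0]$ is the symbol class
in $K^0(A^*)$, and the Main Theorem is proved. \qed

\section{Examples}\label{sec:examples}

\subsection{Groupoid cocycles}
Suppose that the cocycle $\varphi$ is defined on all of $\G_x^{2k+1}$. Then
\eqref{eq:pairing} is the pairing of the associated cyclic cocycle on the
convolution algebra with the ordinary index class. The Main Theorem computes this
number, with $\alpha=\Phi(\varphi)$. We thus recover the global index formula that
follows from Theorems A and B of \cite{PPT}.

\subsection{The pair groupoid}
For $\G=M\times M$ we have $A=TM$, the bundle $L$ is trivial, and \eqref{eq:Ahat}
is the Todd form of $TM\otimes\C$. The Main Theorem becomes the localized index
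theorem of \cite{CM}. For $\alpha=1$, the number \eqref{eq:pairing} is
$\Tr S_0^2-\Tr S_1^2$, the Fredholm index of $D$, and we obtain the
Atiyah--Singer formula \cite{AS}. Neither result was used in the proof.

\end{document}
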